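\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\mar}{mar}

\title{Margins, bids and maximin fair allocations\\ for subadditive valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of indivisible items to $n$ agents with equal entitlements and monotone subadditive valuations. Feige and Huang showed that every agent can be given a $\frac{1}{14\log n}$ fraction of her maximin share (MMS). After several improvements, the best ratio in the literature is $\frac18$, due to Feige and Fine. We improve it to $\frac15$. The same ratio holds for the anyprice share, for which the previous bound was $\frac19$. The known upper bound is $\frac12$, and we do not reach it.

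Earlier constant ratios were obtained by building two overlapping allocations and merging them. We avoid the merge, and the loss that comes with it. Some agents are served by an auction with random bids, and the others by a local search on the items that remain.
\end{abstract}

\section{Introduction}

When indivisible items are shared among agents with equal claims, it may be impossible to give each agent a proportional part of the total value. The maximin share of Budish~\cite{Bud11} is a benchmark that takes this into account. It is the value that an agent secures by splitting the items into $n$ bundles and keeping the worst one. For a set $\M$ of items and an agent $i$ with valuation $v_i$,
\[
MMS_i=\max_{(B_1,\dots,B_n)}\ \min_{j} v_i(B_j),
\]
where the maximum ranges over partitions of $\M$.

A stronger benchmark is the \emph{anyprice share} $APS_i$ of Babaioff, Ezra and Feige~\cite{BEF24}. For equal entitlements, it is the largest $z$ for which some distribution over bundles of value at least $z$ includes each item with probability at most $\frac1n$. The uniform distribution over the bundles of an optimal partition shows that $APS_i\ge MMS_i$.

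All valuations in this paper satisfy $v_i(\emptyset)=0$ and the following two properties.
\begin{itemize}
\item \textbf{Monotonicity.} $v_i(S)\le v_i(T)$ whenever $S\subseteq T$.
\item \textbf{Subadditivity.} $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S$ and $T$.
\end{itemize}

Let $\rho_{SA}$ be the largest $\rho$ such that every instance has an allocation in which each agent receives value at least $\rho\cdot MMS_i$. Ghodsi et al.~\cite{GHS22} proved that $\rho_{SA}\le\frac12$. Feige and Huang~\cite{FH25} obtained the ratio $\frac1{14\log n}$, and very recently Feige and Fine~\cite{FF26} proved that $\rho_{SA}\ge\frac18$. Our result is the following.

\begin{theorem}\label{thm:main}
For every number of agents with equal entitlements and monotone subadditive valuations, there is an allocation that gives each agent $i$ value at least $\frac15 APS_i$, and hence at least $\frac15 MMS_i$.
\end{theorem}

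It is known that $\rho_{SA}$ is the reciprocal of an integer~\cite[Corollary B.1]{FF26}. So only the values $\frac12,\frac13,\frac14,\frac15$ remain possible.

To describe the proof, scale the valuations so that every share is $5$ and the target is $1$. We classify agents by how thinly their bundles of value $2$ can be spread over the items. If they can be spread thinly, the agent does well in an auction with random bids. If they cannot, she has bundles that keep the target value after many deletions, and she does well in a local search. We run the auction first, and the local search on what is left. This raises three difficulties.

First, some agents cannot be served from the leftover at all, so the auction must serve them with certainty. We choose their bids by maximizing a potential that includes fictitious extra bids. Second, these bids must survive the random bids of everyone else. We condition on their survival, after excluding some bidders so that the conditioning distorts little. Third, a winner of the auction may take too much from an agent who still has to be served. We then cancel the win, which may trigger further cancellations, and we bound the expected cost of the cascade by a recursion.

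\subsection{Related work}

For subadditive valuations, Ghodsi et al.~\cite{GHS22} obtained the ratio $\Omega(1/\log m)$ for $m$ items. Seddighin and Seddighin~\cite{SS24} obtained $\Omega(1/(\log n\log\log n))$, which was improved in~\cite{FH25}. Later work reached $\Omega(1/(\log\log n)^2)$~\cite{SS25}, $\Omega(1/\log\log n)$~\cite{Fei25} and $\Omega(1/\log^*n)$~\cite{LS26}. Constant ratios were proved by Neogi, Pashkovich and Swamy~\cite{NPS26} ($\frac19$ for the MMS) and by Feige and Fine~\cite{FF26} ($\frac18$ for the MMS and $\frac19$ for the APS). The ratio $\frac12$ is attainable for at most four agents~\cite{CCMS25}. For the subclass of XOS valuations, Li and Sun~\cite{LS26} obtain $\frac5{16}$.

The closest works are \cite{FF26,NPS26}. Both construct one allocation by bidding and another by local search, and merge them by a theorem of Feige~\cite{Fei25}. We take from them the dichotomy between thinly spread bundles and robust bundles. Our Lemma~\ref{lem:complete} is a variant of their local search, which has its roots in~\cite{GHS22}; see also~\cite{XOS26} for the use of price margins with XOS valuations. Our Lemma~\ref{lem:bid} is the known argument in which an agent bids against independent copies of the competing bids~\cite{FFGL13,MNP26}, combined with the minimax theorem as in~\cite{NPS24,LS26,FF26}. It is closely related to the rounding techniques of~\cite{Fei09,SS25}. Amplification by summing independent bids appears in~\cite{LS26}.

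In Section~\ref{sec:protect} we use Harris's inequality~\cite{Har60}, a barrier in the spirit of~\cite{BSS12}, and the device of passing to an extremal subset that is familiar from work on spread families~\cite{ALWZ21}.

\section{The allocation procedure}\label{sec:procedure}

For a vector $y\in\mathbb R_{\ge0}^{\M}$ write $y(S)=\sum_{e\in S}y_e$ and $|y|=y(\M)$. We abbreviate $J\setminus\{k\}$ to $J-k$, and $J\cup\{k\}$ to $J+k$.

Agents with $APS_i=0$ can be discarded. Scale the other valuations so that $APS_i=5$. Call a bundle \emph{acceptable} for $i$ if its value is at least $1$. Every agent now has a distribution over bundles of value at least $5$ that includes each item with probability at most $\frac1n$. An instance with this property is \emph{reduced} if $n\ge2$ and no single item is acceptable for any agent. A standard preprocessing step, recalled in Section~\ref{sec:parameters}, allows us to consider only reduced instances.

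For $r\in\{2,3,4,5\}$, let $f_{i,r}$ be the least number such that some distribution over bundles with $v_i\ge r$ includes each item with probability at most $f_{i,r}/n$. Then $0<f_{i,r}\le1$. We write $f_i=f_{i,2}$.

We now state the lemmas on which the procedure relies. Their proofs are in Section~\ref{sec:tools}.

\paragraph{Sizes.}
The \emph{margin} of a nonempty bundle $S$ for agent $i$ is
\[
\mar_i(S)=\max_a\Big(1-\max\{a(B):B\subseteq S\text{ is not acceptable for }i\}\Big),
\]
where $a$ ranges over probability vectors on $S$. Agent $i$ \emph{has size $s$ on} $\M'\subseteq\M$ if there are weights $\nu(S)\ge0$ on the nonempty subsets of $\M'$ such that
\[
\sum_{S\ni e}\nu(S)\le\frac1n\ \text{ for all }e,\qquad s\sum_S\nu(S)\mar_i(S)\ge1 .
\]

\begin{lemma}[Completion lemma]\label{lem:complete}
Suppose that every agent $i$ in a set $R$ has size $s_i$ on $\M'$, and that $\sum_{k\in R-i}s_k<n$ for every $i\in R$. Then the agents of $R$ can be given disjoint acceptable subsets of $\M'$.
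\end{lemma}

\paragraph{Bids.}
A \emph{bid} is a pair $(T,x)$, where $T\subseteq\M$ and $x\ge0$ is a vector supported on $T$. A vector $y$ \emph{blocks} this bid of agent $i$ if $\{e:x_e>y_e\}$ is not acceptable for $i$.

\begin{lemma}[Bidding lemma]\label{lem:bid}
For every agent $i$ and every $\beta>0$ there is a random bid $(T,x)$ with finite support such that:
\begin{enumerate}
\item[(a)] $\Pr[e\in T]\le f_i/n$ for every item $e$;
\item[(b)] given $T$, the first three moments of $|x|$ are at most $\beta$, $2\beta^2$ and $5\beta^3$;
\item[(c)] every fixed vector $y\geq 0$ blocks the bid with probability at most $\frac{f_i|y|}{n\beta}+10^{-4}$.
\end{enumerate}
\end{lemma}
We call this the \emph{standard bid with budget $\beta$}.

\paragraph{Parameters.}
Order the agents so that $f_1\le\dots\le f_n$. Let $h$ be the largest index with $f_h\le(0.104-0.08\,h/n)^3$, or $0$ if there is none. Put $\varphi=h/n$, $H=\{1,\dots,h\}$ and $L=\{h+1,\dots,n\}$. Fix the constants
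\[
\omega=0.116,\qquad u=0.016 .
\]
Each agent of $L$ is assigned a probability vector $\ell_i$ on $\M$, with which she measures removed items, a tolerance $\tau_i$, and a probability $\pi_i$ of being considered in the auction. The number $X_i$ below, slightly adjusted, will bound the expected cost of leaving her to the local search.

\begin{lemma}[Parameter lemma]\label{lem:param}
One can choose, for all $i\in L$, a probability vector $\ell_i$ and numbers $A_i>0$, $\mu_i\ge0$, $\tau_i>\mu_i+u$ and $\pi_i\in[0,1]$ such that, with
\[
X_i=\frac{A_i+\omega}{\tau_i-\mu_i},\quad X_i^+=\frac{A_i+\omega}{\tau_i-\mu_i-u},\quad
\zeta_i=\frac{u}{\tau_i-\mu_i},\quad t_i=e^{0.003X_i^+},\quad \beta_i=\pi_if_iX_i,
\]
the following hold.
\begin{enumerate}
\item[(a)] If $\ell_i(W)<\tau_i$, then $i$ has size $A_i/(\tau_i-\ell_i(W))$ on $\M\setminus W$. Also $A_i/\tau_i\ge\frac12$.
\item[(b)] $\sum_{k\in L}t_k\beta_k\le\omega(n-h)$. For every $i\in L$ we have $\sum_{k\in L-i}t_k\pi_kf_k\le\mu_in$, $\beta_i\le\frac12$ and $t_i\beta_i\zeta_i\le\omega$.
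\item[(c)] $L$ is the disjoint union of two sets $L_1$ and $L_2$. On $L_2$ we have $\pi_i=1$, $X_i\le46.5$, $t_i\le1.52$ and $\zeta_i\le\frac23$. On $L_1$ we have $X_i\le2.4$, $t_i\le1.0083$ and $\zeta_i\le0.12$. At most two of the $\pi_i$ lie in $(0,1)$, and
\[
\sum_{i\in L_1}\big((1-\pi_i)X_i+0.12\,\pi_i\big)\le|L_1| .
\]
\end{enumerate}
\end{lemma}

\paragraph{Protected bids.}
Let $U_0=\{k\in L:\pi_k>0\}$. Let each $k\in U_0$ independently draw a standard bid $(T_k,x_k)$ with budget $\beta_k$. Suppose that bids of the agents of $H$ have been fixed. For $U\subseteq U_0$, let $\mathcal E(U)$ be the event that no bid of $H$ is blocked by the sum of the other bids of $H\cup U$, and let $Z(U)=\Pr[\mathcal E(U)]$. Note that $\mathcal E(U)\subseteq\mathcal E(U')$ if $U'\subseteq U$.

\begin{lemma}[Protection lemma]\label{lem:protect}
There are fixed bids $(T_j,x_j)$ for $j\in H$ and a set $U\subseteq U_0$ with the following properties, where $W_H=\bigcup_{j\in H}T_j$ and $d_i=\ell_i(W_H)$.
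\begin{enumerate}
\item[(a)] $|x_j|\le\frac13$ for $j\in H$, $d_i<u$ for $i\in L$, and $\sum_{i\in L}\frac{d_i}{u-d_i}\le h$.
\item[(b)] $Z(U)>0$, and $Z(U\setminus K)\le Z(U)\prod_{k\in K}t_k$ for every $K\subseteq U$.
\item[(c)] $\sum_{k\in U_0\setminus U}\ln t_k\le\frac h{1499}+e^{-7}\sum_{k\in U_0}(t_k-1)$.
\end{enumerate}
\end{lemma}

For a reduced instance, the procedure is as follows.
\begin{enumerate}
\item \textbf{Protection.} Fix the bids of $H$ and the set $U$ given by Lemma~\ref{lem:protect}.
\item \textbf{Auction.} Draw the bids of $U$ conditioned on $\mathcal E(U)$. An agent wins an item if her bid on it exceeds the sum of all other bids on it. Every agent of $H$ wins an acceptable bundle and keeps it.
\item \textbf{Tentative allocation.} Each $k\in U$ tosses an independent coin $\xi_k\in\{0,1\}$ with mean $\pi_k$. Let $J^*$ be the set of those $k\in U$ who have $\xi_k=1$ and won an acceptable bundle.
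\item \textbf{Cancellation.} Choose a set $D\subseteq J^*$ as described below. The agents of $J^*\setminus D$ keep the items that they won.
\item \textbf{Completion.} Serve the remaining agents by Lemma~\ref{lem:complete}, using the items outside $W_H\cup\bigcup_{k\in J^*\setminus D}T_k$.
\end{enumerate}

To choose $D$, put $\tau_i'=\tau_i-d_i$. For $J\subseteq U$ and $i\in L\setminus J$, define recursively
\begin{equation}\label{eq:P}
\tau_i'\,P_i(J)=A_i+\sum_{k\in J}\xi_k\,\ell_i(T_k)\big(P_k(J-k)+P_i(J-k)\big).
\end{equation}
By induction, $P_i(J)$ increases with $J$. It is a nonnegative combination of products $\prod_{k\in K}\xi_k\ell_{j(k)}(T_k)$ with $K\subseteq J$, in which each agent $k$ contributes at most one factor.

\begin{lemma}\label{lem:cancel}
The set $D$ can be chosen so that the agents left for Step 5 have sizes $s_j\ge\frac12$ on the remaining items, with $\sum_js_j\le\sum_{i\in L\setminus J^*}P_i(U-i)$.
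\end{lemma}

\begin{proof}
Let $J\subseteq J^*$ and $i\in L\setminus J$. A \emph{plan} for $i$ in $J$ is a set $D\subseteq J$ such that for every $j\in D+i$, the denominator of
\[
s_j=\frac{A_j}{\tau_j'-\sum_{k\in J\setminus D}\ell_j(T_k)}
\]
is positive. Its cost is $\sum_{j\in D+i}s_j$. The set $J$ itself is a plan, so the least cost $C_i(J)$ of a plan is finite.

Enlarging $D$ can only decrease each $s_j$. Hence for $k\in J$, the union of $\{k\}$ with optimal plans for $k$ and for $i$ in $J-k$ shows that
\[
C_i(J)\le C_k(J-k)+C_i(J-k).
\]
Let $\lambda=\sum_{k\in J}\ell_i(T_k)$. Then $(\tau_i'-\lambda)C_i(J)\le A_i$. This is trivial if $\lambda\ge\tau_i'$, and otherwise it follows by considering the empty plan. Therefore
\[
\tau_i'C_i(J)\le A_i+\sum_{k\in J}\ell_i(T_k)\big(C_k(J-k)+C_i(J-k)\big),
\]
and $C_i(J)\le P_i(J)$ by induction.

Let $D$ be the union of optimal plans in $J^*$ for all $i\in L\setminus J^*$. The resulting numbers $s_j$, for $j\in D\cup(L\setminus J^*)$, sum to at most $\sum_iC_i(J^*)\le\sum_iP_i(U-i)$. By Lemma~\ref{lem:param}(a) they are valid sizes, and each is at least $\frac12$.
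\end{proof}

\begin{lemma}\label{lem:expect}
Over the randomness of Steps 2 and 3, $\E\big[\sum_{i\in L\setminus J^*}P_i(U-i)\big]<n+\frac12$.
\end{lemma}

\begin{proof}
Put $\varepsilon_i=d_i/(u-d_i)$ and $X_i'=(A_i+\omega)/(\tau_i'-\mu_i)$. Then
\[
\sum_{i\in L}\varepsilon_i\le h,\qquad X_i'\le X_i^+,\qquad X_i'\le(1+\zeta_i\varepsilon_i)X_i .
\]
By Lemma~\ref{lem:param}(b),
\[
\sum_{k\in L}t_k\pi_kf_kX_k'\le\sum_{k\in L}t_k\beta_k(1+\zeta_k\varepsilon_k)\le\omega n .
\]
Let $\bar P_i(J)$ be defined by \eqref{eq:P} with $\xi_k\ell_i(T_k)$ replaced by $t_k\pi_kf_k/n$. Induction on $|J|$ gives $\tau_i'\bar P_i(J)\le A_i+\omega+\mu_iX_i'=\tau_i'X_i'$. So $\bar P_i(J)\le X_i'$.

\textbf{The effect of conditioning.} Write $\E_0$ for expectation without conditioning. Suppose that $K_0,K\subseteq U$, and that $g\ge0$ depends only on the coins and on the bids of $K$. By independence and Lemma~\ref{lem:protect}(b),
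\begin{equation}\label{eq:tilt}
\E_0\big[g\,\one_{\mathcal E(U\setminus K_0)}\big]\le\E_0[g]\,Z\big(U\setminus(K_0\cup K)\big)\le Z(U)\,\E_0[g]\prod_{k\in K_0\cup K}t_k .
\end{equation}
We have $\E_0[\xi_k\ell_j(T_k)]\le\pi_kf_k/n$. Applying \eqref{eq:tilt} with $K_0=\emptyset$ to each product in $P_i(U-i)$ gives
\[
\E[P_i(U-i)]\le\bar P_i(U-i)\le X_i'.
\]
So an agent $i\notin U$ contributes at most $X_i'$. For $i\in U$, the event $\xi_i=0$ contributes at most $(1-\pi_i)X_i'$.

\textbf{Blocked bids.} Let $i\in U$, and let $y$ be the sum of the other bids, so that $|y|\le\frac h3+\sum_{k\in U-i}|x_k|$. Neither $P_i(U-i)$ nor $\mathcal E(U-i)$ depends on the bid or the coin of $i$. By Lemma~\ref{lem:bid}(c), the event that $\xi_i=1$ and $i$ is blocked contributes at most
\[
\frac{\pi_i}{Z(U)}\,\E_0\Big[\Big(\frac{f_i|y|}{n\beta_i}+10^{-4}\Big)P_i(U-i)\,\one_{\mathcal E(U-i)}\Big].
\]
Expand this expression and apply \eqref{eq:tilt} with $K_0=\{i\}$ to each term. Since $\E_0[\,|x_k|\mid T_k]\le\beta_k$, a factor $|x_k|$ multiplies the bound by at most $t_k\beta_k$. The contribution is therefore at most
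\[
t_i\pi_iX_i'\Big(\frac{f_i(h/3+\omega n)}{n\beta_i}+10^{-4}\Big)\le(1+\zeta_i\varepsilon_i)\,t_i\Big(\omega+\frac\varphi3+10^{-4}X_i\Big).
\]

\textbf{Summing.} For $i\in U_0$ let
\[
c_i=(1-\pi_i)X_i+t_i\Big(\omega+\frac\varphi3+10^{-4}X_i\Big),\qquad b_i=\frac{e^{-7}(t_i-1)}{0.003}.
\]
For $i\in L\setminus U_0$ let $c_i=X_i$ and $b_i=0$. By Lemma~\ref{lem:protect}(c), the agents of $U_0\setminus U$ together contribute at most $\sum_{k\in U_0\setminus U}X_k^+\le0.223h+\sum_ib_i$. So the expectation is at most
\[
\sum_{i\in L}(c_i+b_i)+h\max_{i\in L}\zeta_ic_i+0.223h ,
\]
where an empty maximum is $0$. We now use Lemma~\ref{lem:param}(c).

For $i\in L_1\cap U_0$ we have $t_i(\omega+10^{-4}X_i)\le0.1173$ and $b_i\le0.0026$. Hence every $i\in L_1$ satisfies
\[
c_i+b_i\le(1-\pi_i)X_i+0.12\cdot\one[\pi_i>0]+0.34\varphi,\qquad \zeta_ic_i\le0.35 .
\]
At most two $\pi_i$ are fractional, and $\varphi|L_1|\le(1-\varphi)h$. Thus the sum of $c_i+b_i$ over $L_1$ is at most $|L_1|+0.24+0.34(1-\varphi)h$.

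For $i\in L_2$ we have $c_i\le0.19+0.51\varphi$ and $b_i\le0.16$. So $c_i+b_i\le1$ and $\zeta_ic_i\le0.35+0.34\varphi$.

The total is at most $n-h+0.24+(0.34+0.35+0.223)h<n+\frac12$.
\end{proof}

\section{Margins and bids for subadditive valuations}\label{sec:tools}

This section proves the four lemmas that were deferred, and then Theorem~\ref{thm:main}.

\subsection{Local search with margins}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
For each $i$ and $S$, fix a vector $a_{i,S}$ that attains $\mar_i(S)$. In a \emph{state}, each agent either holds nothing and scores $0$, or selects a nonempty $S_i\subseteq\M'$, holds a set $B_i\subseteq S_i$, and scores
\[
s_i\big(a_{i,S_i}(B_i)-1+\mar_i(S_i)\big).
\]
The held sets must be disjoint. Take a state of maximum total score.

Suppose that $i$ does not hold an acceptable set. Then her score is at most $0$. Define $y_e=s_ka_{k,S_k}(e)$ for $e\in B_k$ with $k\ne i$, and $y_e=0$ elsewhere. Then $|y|<n$, so the weights $\nu$ that certify the size of $i$ satisfy
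\[
\sum_S\nu(S)\big(s_i\mar_i(S)-y(S)\big)\ge1-|y|/n>0 .
\]
Hence $s_i\mar_i(S)>y(S)$ for some $S$. Let $i$ select $S$ and hold all of it, taking its items from the other agents. Her score becomes $s_i\mar_i(S)$, and the others lose $y(S)$ in total. This contradicts maximality.
\end{proof}

\subsection{An upper bound on the size}

Fix an agent, and omit her index. Define
\[
V(R)=\begin{cases}0&R\le1,\\ 1-1/R&1\le R\le\frac52,\\ \frac6{25}R&R\ge\frac52.\end{cases}
\]
We will use three simple facts: $V(R)\ge1-1/R$ for $R\geq1$; $V(R)\ge\frac6{25}R$ for $R\ge\frac53$; and $V(R)/(R-1)$ is nonincreasing for $R>1$.

\begin{lemma}\label{lem:pack}
Let $q\ge0$ be weights on a set $T$ such that every $B\subseteq T$ with $q(B)>1$ is acceptable, and no single item is acceptable. Then there are weights $\nu\ge0$ on the nonempty subsets of $T$ such that $\sum_{S\ni e}\nu(S)\le1$ for all $e$, and $\sum_S\nu(S)\mar(S)\ge V(q(T))$.
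\end{lemma}

\begin{proof}
We may discard items of weight $0$. Every item has weight at most $1$. Taking $a$ proportional to $q$ gives
\begin{equation}\label{eq:prop}
\mar(S)\ge1-1/q(S).
\end{equation}
If $q(T)\le\frac52$, the set $T$ alone suffices. Assume then that $q(T)>\frac52$. By linear programming duality, it is enough to show that every $y\ge0$ with $y(S)\ge\mar(S)$ for all $S$ satisfies $\rho:=y(T)/q(T)\ge\frac6{25}$.

Order the items by increasing $y_e/q_e$. Let $S$ be the shortest prefix whose weight $w$ is at least $\frac53$. Then $y(S)\le\rho w$. If $w\le\frac52$, then $\rho w\ge1-1/w\ge\frac6{25}w$, as desired.

Otherwise, the last item $e$ of $S$ has weight $1-d$ with $0\le d<\frac16$, and $S-e$ has weight $p\in(\frac32,\frac53)$. By \eqref{eq:prop},
\[
\mar(S-e)\ge\tfrac6{25}p-\tfrac2{75}.
\]
Split $S-e$ into two sets $S_1,S_2$, each of weight in $[\frac12,\frac76]$. For $S_1$ one can take a single item of weight at least $\frac12$ if there is one, and otherwise a minimal set of weight at least $\frac12$. We claim that, with $z=q(S_j)$,
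\begin{equation}\label{eq:piece}
\mar(S_j+e)\ge\tfrac6{25}(1-d+z)+\tfrac1{75}.
\end{equation}
If $z\ge1$, then $1-d+z\in[\frac{11}6,\frac{13}6]$. The claim follows from \eqref{eq:prop}, since the concave function $1-\frac1x-\frac6{25}x$ exceeds $\frac1{75}$ at both ends of this interval.

If $z<1$, use the weights $q$ on $S_j$ and the weight $z-d$ on $e$. An unacceptable set that contains $e$ has weight at most $d$ in $S_j$. So every unacceptable subset of $S_j+e$ has new weight at most $z$, and $\mar(S_j+e)\ge\frac{z-d}{2z-d}$. The difference $\frac{z-d}{2z-d}-\frac6{25}(1-d+z)$ is concave in each variable separately. At the corners of $[\frac12,1]\times[0,\frac16]$ it is at least $\frac4{275}>\frac1{75}$. This proves \eqref{eq:piece}.

The sets $S-e$, $S_1+e$ and $S_2+e$ cover every item of $S$ exactly twice, and their margins sum to at least $\frac{12}{25}w$. Hence $2\rho w\ge2y(S)\ge\frac{12}{25}w$.
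\end{proof}

\begin{lemma}\label{lem:size}
Let $r\in\{3,4,5\}$ and $F>F'>0$, and suppose that $f_{i,r}\le F$ and $f_{i,r-1}\ge F'$. Let $0<c\le\frac35X$, and assume one of the following two conditions:
\begin{align}
(F+c)\,\frac F{F'}&\le X, \tag{I}\label{eq:I}\\
\frac{25}6(F-F')+c\,\frac F{F'}&\le X\quad\text{and}\quad F'\ge\frac25F. \tag{II}\label{eq:II}
\end{align}
Then there are a probability vector $\ell$ and a number $\tau\ge\min(F'/F,\frac35)$ such that $A:=\tau X-c$ is positive, and agent $i$ has size $A/(\tau-\ell(W))$ on $\M\setminus W$ whenever $\ell(W)<\tau$.
\end{lemma}

\begin{proof}
By duality for the linear program that defines $f_{i,r-1}$, there is a vector $q\ge0$ with $|q|=n$ such that every bundle of value at least $r-1$ has $q$-weight at least $F'$. Let $T$ be a random bundle of value at least $r$ that includes each item with probability at most $F/n$. Put $z=q(T)/F'$. Then $z\geq1$ and $\E[z]\le F/F'$.

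If $B\subseteq T$ and $q(B)>q(T)-F'$, then $v(T\setminus B)<r-1$, so $B$ is acceptable by subadditivity. In particular $z>1$, since no single item is acceptable. Let $V_T=V(\frac z{z-1})$. Apply Lemma~\ref{lem:pack} to $T\setminus W$ with the weights $q/(q(T)-F')$. Since $V(R)/(R-1)$ is nonincreasing, the total margin obtained is at least
\[
V\Big(\frac{q(T)-q(T\cap W)}{q(T)-F'}\Big)\ge V_T\Big(1-\frac{q(T\cap W)}{F'}\Big).
\]
Define
\[
\bar V=\E[V_T],\qquad\tau=\frac{\bar V}{\E[zV_T]},\qquad \ell_e=\frac{\E[V_T\,q_e\one[e\in T]]}{F'\,\E[zV_T]} .
\]
Then $|\ell|=1$. Averaging the weights of Lemma~\ref{lem:pack} over $T$ and dividing by $F$ shows that the agent has size
\begin{equation}\label{eq:rawsize}
\frac{F}{\bar V}\cdot\frac{\tau}{\tau-\ell(W)}
\end{equation}
on $\M\setminus W$ whenever $\ell(W)<\tau$.

For $0\le\Lambda\le\frac35$, consider the function $G(z)=V(\frac z{z-1})(1-\Lambda z)$. Explicitly,
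\[
G(z)=\begin{cases}\frac6{25}\Big(\frac{1-\Lambda}{z-1}+1-2\Lambda-\Lambda(z-1)\Big)&1<z\le\frac53,\\[2pt] \frac1z-\Lambda&z\ge\frac53.\end{cases}
\]
Both pieces are convex and decreasing. At $z=\frac53$ the left slope is $-0.54+0.3\Lambda$ and the right slope is $-0.36$, so $G$ is convex. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\bar V\Big(1-\frac\Lambda\tau\Big)=\E[G(z)]\ge V\Big(\frac F{F-F'}\Big)\Big(1-\Lambda\frac F{F'}\Big).
\end{equation}
Taking $\Lambda=\min(F'/F,\frac35)$ proves the lower bound on $\tau$.

Now take $\Lambda=c/X$. The quantity $F/V(\frac F{F-F'})$ is at most $F^2/F'$. If $F'\ge\frac25F$, it is also at most $\frac{25}6(F-F')$. So under either \eqref{eq:I} or \eqref{eq:II}, the right side of \eqref{eq:jensen} is at least $F/X$. Thus $F\tau/\bar V\le\tau X-c=A$, and \eqref{eq:rawsize} completes the proof.
\end{proof}

\subsection{Random bids}

\begin{proof}[Proof of Lemma~\ref{lem:bid}]
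By scaling we may assume that $\beta=1$. Draw $T$ from a distribution that attains $f_i$. It suffices to find, for each $T$ with $v_i(T)\ge2$, a random $x$ that satisfies (b) and is blocked by each $y$ with probability at most $y(T)+10^{-4}$.

Let $\eta>0$ satisfy $\eta|T|\le10^{-4}$. Consider a finite game in which both players choose vectors in $[0,1]^T$ whose entries are multiples of $\eta$. The opponent's vector $y$ must satisfy $|y|\le1$. The agent \emph{fails} if $\{e\in T:x_e\ge y_e\}$ is not acceptable. Her mixed strategy must satisfy the moment bounds in (b), which are linear constraints.

Fix a mixed strategy of the opponent, and let $\bar y=\E|y|$. If $\bar y=0$, the vector $x=0$ never fails. Otherwise let $N=\lfloor1/\bar y\rfloor$, and let $x$ be the coordinatewise maximum of $N$ independent samples $y^1,\dots,y^N$. Then $|x|$ is at most a sum of independent $[0,1]$ variables of total mean at most $1$. So its first three moments are at most $1$, $2$ and $5$.

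Let $y^0$ be the opponent's actual vector, and for $0\le j\le N$ let
\[
G_j=\{e\in T:y^j_e\le\max_{j'\ne j}y^{j'}_e\}.
\]
Any two of these sets cover $T$. By subadditivity, at most one of them is unacceptable. By symmetry, the agent fails with probability at most $\frac1{N+1}\le\bar y$.

By the minimax theorem, one mixed strategy fails against every grid vector $y$ with probability at most $|y|$. Replace its vector $x$ by $(x+\eta\one_T)/(1+\eta|T|)$. The moment bounds are preserved, by Minkowski's inequality. For an arbitrary $y$, round $(1+\eta|T|)y$ down to the grid. This shows that the new bid is blocked with probability at most $\min\{1,(1+\eta|T|)y(T)\}\le y(T)+10^{-4}$.
\end{proof}

\subsection{Protecting the agents of $H$}\label{sec:protect}

\begin{proof}[Proof of Lemma~\ref{lem:protect}]
If $h=0$, take $U=U_0$. Assume that $h\ge1$, and let $f_0=(0.104-0.08\varphi)^3$. Then $f_j\le f_0$ for all $j\in H$.

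\textbf{Safe bids.} Let every $k\in U_0$ independently submit a Poisson number of standard bids with budget $\beta_k$, the Poisson mean being $7$. Let $Y$ be the sum of all these bid vectors. We know that $\sum_k\beta_k\le\omega n$ and $\beta_k/n\le\frac14$. So the first three cumulants of $|Y|/n$ are at most $7\omega$, $14\omega/4$ and $35\omega/16$. It follows that
\begin{equation}\label{eq:Y}
\E\big[(|Y|/n)^3\big]\le0.812^3+3\cdot0.812\cdot0.406+0.254<1.22^3 .
\end{equation}
Call a bid \emph{safe against} $y$ if $y+Y$ blocks it with probability at most $\delta=\frac1{1500}$.

A \emph{trial bid} of $j\in H$ is formed from three independent standard bids with budget $\frac1{27}$, by uniting their sets and adding their vectors. If the resulting vector has $|x|>\frac13$, the bid is replaced by the empty bid. The third moment of $27|x|$ is at most $57$, so this happens with probability at most $57/9^3<0.079$. Before this replacement, a vector $y$ blocks the trial bid with probability at most
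\begin{equation}\label{eq:triple}
\big(27f_0|y|/n+10^{-4}\big)^3 .
\end{equation}

\textbf{The potential.} A \emph{configuration} $\mathcal C$ assigns a bid $(T_j,x_j)$ to each agent $j$ in some subset of $H$, from the support of her trial bid. For $i\in L$ put $D_i=\sum_{j\in\mathcal C}\ell_i(T_j)$, and let
\[
\Pi(\mathcal C)=\prod_{i\in L}\max\{0,u-D_i\}.
\]
Let $\Gamma$ be a random collection of \emph{fictitious} bids. Each $j\in H$ independently contributes $N_j$ independent trial bids to it, where $\Pr[N_j=a]=\frac17(\frac67)^a$ for $a\ge0$. Let $\sigma(\mathcal C,\Gamma)$ be the number of bids of $\mathcal C$ that are safe against the sum of all the other bids in $\mathcal C$ and $\Gamma$. Put
\[
\Psi(\mathcal C)=\E_\Gamma\big[2^{-\sigma(\mathcal C,\Gamma)}\big].
\]
Choose $\mathcal C$ to maximize $\Pi/\Psi$, and subject to this, to have as few bids as possible. Comparison with the empty configuration shows that $\Pi(\mathcal C)>0$, so $D_i<u$ for all $i$.

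Every bid of $\mathcal C$ is safe against the sum of the other bids of $\mathcal C$. Indeed, a bid that is not safe is never counted in $\sigma$, and deleting it would neither increase $\Psi$ nor decrease $\Pi$.

Deleting any bid $j$ at most doubles $\Psi$. By maximality it at most doubles $\Pi$, and therefore $\sum_i\ell_i(T_j)/(u-D_i)\le1$. Summing over $j$ gives
\begin{equation}\label{eq:barrier}
\sum_{i\in L}\frac{D_i}{u-D_i}\le h,\qquad\text{and hence}\qquad\sum_{i\in L}\frac1{u-D_i}\le\frac nu .
\end{equation}

\textbf{Every agent of $H$ has a bid.} Suppose that $j\in H$ has no bid in $\mathcal C$, and give her an independent trial bid $b=(T,x)$. We have $\E[\ell_i(T)]\le3f_0/n$ for every $i$. So by \eqref{eq:barrier},
\begin{equation}\label{eq:Pi}
\E[\Pi(\mathcal C+b)]\ge(1-3f_0/u)\,\Pi(\mathcal C)\ge0.789\,\Pi(\mathcal C).
\end{equation}

Let $g(\Gamma)=2^{-\sigma(\mathcal C,\Gamma)}$. Adding a bid to $\Gamma$ can only increase $g$. Also, the law of $\Gamma+b$ has density at most $\frac76$ with respect to the law of $\Gamma$. Let $\mathcal S$ be the event that $b$ is safe against the sum of the bids in $\mathcal C$ and $\Gamma$. Then
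\begin{equation}\label{eq:Psi}
\E[\Psi(\mathcal C+b)]=\E\big[g(\Gamma+b)(1-\tfrac12\one_{\mathcal S})\big]
\le\Psi(\mathcal C)\big(\tfrac76-\tfrac12{\Pr}^*[\mathcal S]\big).
\end{equation}
Here $\Pr^*$ reweights $\Gamma$ by the density $g(\Gamma)/\Psi(\mathcal C)$, and leaves $b$ independent of $\Gamma$.

This density is at most $2^h$. Let $N=\sum_{j'\in H}N_{j'}$. Since $\E[(9/8)^{N_{j'}}]=4$, we get $\E^*[(9/8)^N]\le8^h$, and so $\E^*[(9/8)^{N/h}]\le8$. We have $(1+a)^3\le1000\,(9/8)^a$ for all $a\ge0$. Therefore
\[
\E^*[(1+N/h)^3]\le20^3 .
\]
The bids in $\mathcal C$ and $\Gamma$ have total at most $(h+N)/3$. By \eqref{eq:Y}, \eqref{eq:triple} and Minkowski's inequality, these bids together with an independent $Y$ block $b$, before its replacement, with $\Pr^*$-probability at most
\[
\big((0.104-0.08\varphi)^3(180\varphi+33)+10^{-4}\big)^3\le0.0472^3<0.158\,\delta .
\]
(The left side is largest at $\varphi=\frac3{16}$.) By Markov's inequality, $\Pr^*[\mathcal S]\ge1-0.079-0.158=0.763$.

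Now \eqref{eq:Psi} gives $\E[\Psi(\mathcal C+b)]\le0.786\,\Psi(\mathcal C)$. Together with \eqref{eq:Pi}, this shows that some $b$ strictly increases $\Pi/\Psi$, a contradiction. So $\mathcal C$ assigns a bid to every agent of $H$. Since $d_i\le D_i$, part (a) follows from \eqref{eq:barrier}.

\textbf{The choice of $U$.} In the Poisson model, the multiplicities of the finitely many possible bids are independent. For each bid of $\mathcal C$, the event that it is not blocked by $Y$ plus the other bids of $\mathcal C$ is decreasing in these multiplicities, and has probability at least $1-\delta$. Harris's inequality~\cite{Har60} states that decreasing events of independent real random variables are positively correlated. So all $h$ events hold with probability at least $(1-\delta)^h$.

Keep only the first bid of each agent who submitted any. This shows that $\E[Z(U')]\ge(1-\delta)^h$, where $U'$ omits each $k\in U_0$ independently with probability $e^{-7}$.

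Let $U$ maximize $Z(U)/\prod_{k\in U_0\setminus U}t_k$, and let $\gamma$ be the maximum. Then
\[
(1-\delta)^h\le\gamma\,\E\Big[\prod_{k\in U_0\setminus U'}t_k\Big]=\gamma\prod_{k\in U_0}\big(1+e^{-7}(t_k-1)\big).
\]
In particular $Z(U)>0$, and the rest of (b) follows from maximality. Since $Z(U)\le1$ and $-\ln(1-\delta)\le\frac1{1499}$, taking logarithms gives (c).
\end{proof}

\subsection{Choosing the parameters}\label{sec:parameters}

\begin{proof}[Proof of Lemma~\ref{lem:param}]
For an agent $i\in L$ we will choose $\mu_i$ and $X$, and put $c=\mu_iX+\omega$. We will also choose numbers $1=F_5>F_4>F_3>F_2$ with $F_2\le f_i$, such that each pair $(F,F')=(F_r,F_{r-1})$ satisfies \eqref{eq:I} or \eqref{eq:II}. In all cases $c\le\frac35X$.

Let $r\ge3$ be the least index with $f_{i,r}\le F_r$. Then $f_{i,r-1}\ge F_{r-1}$, so Lemma~\ref{lem:size} supplies $\ell_i$, $\tau_i$ and $A_i$. They satisfy the first assertion of (a), and $X_i=X$. Moreover,
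\begin{equation}\label{eq:tau}
\tau_i\ge\min\Big(\frac{F_{r-1}}{F_r},\frac35\Big),\qquad\frac{A_i}{\tau_i}=X-\frac c{\tau_i}.
\end{equation}

\textbf{Agents with $f_i\ge0.013$.} Take $\mu_i=0.08$ and use the following table, interpolated linearly in $X$.
\[
\begin{array}{c|ccc|ccc}
X&F_4&F_3&F_2&r=5&r=4&r=3\\\hline
1.0&0.818&0.639&0.464&0.9980&0.9968&0.9991\\
1.3&0.758&0.523&0.303&1.2986&1.2981&1.2965\\
1.4&0.739&0.487&0.249&1.3961&1.3960&1.3985\\
1.5&0.719&0.450&0.206&1.4991&1.4980&1.4986\\
1.6&0.700&0.415&0.171&1.5986&1.5991&1.5994\\
2.0&0.626&0.283&0.080&1.9993&1.9953&1.9775\\
2.4&0.557&0.201&0.043&2.3988&2.3971&2.3793\\
3.5&0.399&0.091&0.013&3.4988&3.4858&3.4090
\end{array}
\]
For $r=5,4,3$ we use \eqref{eq:II} up to $X=2.4,\ 1.6,\ 1.3$ respectively, and \eqref{eq:I} from there on. The last three columns give the left side of the condition used, rounded up. In the row where the condition changes, they give the larger of the two left sides. All these entries are below $X$, and $F'\ge\frac25F$ wherever \eqref{eq:II} is used.

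The conditions also hold between rows. On each segment, $F/F'$ is an increasing ratio of linear functions of $X$ with a decreasing denominator, so it is convex. Hence $cF/F'$ is convex. So is $F^2/F'$, and thus both left sides are convex in $X$. For the same reason, the bound $X-cF/F'\ge\frac12$ extends from the rows to the segments. Since also $X-\frac53c\ge\frac12$, \eqref{eq:tau} gives $A_i/\tau_i\ge\frac12$.

If $f_i\ge0.464$, choose $X=1$. Otherwise choose $X$ so that $F_2=f_i$. Let $L_1=\{i\in L:f_i\ge0.043\}$ and $L_2=L\setminus L_1$.

On $L_1$ we have $X_i\le2.4$ and $\tau_i\ge\frac{43}{201}$. Hence $\zeta_i\le0.12$, $X_i^+=X_i/(1-\zeta_i)\le2.73$ and $t_i\le1.0083$.

If $0.013\le f_i<0.043$, then $X_i\le3.5$, $\tau_i\ge\frac17$ and $f_iX_i\le0.1032$. Hence $\zeta_i\le0.26$, $t_i\le1.015$ and $t_if_iX_i\le\omega$.

\textbf{Agents with $f_i<0.013$.} Take $\mu_i=0.08(1-\frac{h+1}n)$ and put $s=f_i^{1/3}<0.2352$. The definition of $h$ gives $s>\mu_i+0.024$. Choose
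\[
F_r=s^{5-r},\qquad X=\frac{1.116}{s-\mu_i}.
\]
Then $(1+c)/s=X$, so \eqref{eq:I} holds for all three pairs. By \eqref{eq:tau}, $\tau_i\ge s$ and $A_i/\tau_i\ge1/s\ge\frac12$. Further,
\[
X_i\le46.5,\qquad\zeta_i\le\tfrac23,\qquad X_i^+\le\frac{1.116}{s-\mu_i-u}\le139.5,\qquad t_i\le1.52 .
\]
We have $f_iX_i\le1.116\,s^3/\max(s-0.08,\,0.024)$, and $s^3/(s-0.08)$ is convex for $s>0.08$. If $s\le0.13$, this gives $f_iX_i\le0.053$. If $s\ge0.13$, it gives $f_iX_i\le0.094$, and then $X_i^+\le33$ and $t_i\le1.11$. In both cases $t_if_iX_i\le\omega$.

\textbf{The probabilities $\pi_i$.} Put $\pi_i=1$ on $L_2$. There $t_i\beta_i\le\omega$, and $t_if_i\le0.08$ since $X_i\ge2.4$. Put $\pi_i=0$ if $f_i\ge0.464$; such agents have $X_i=1$. Let $O$ consist of the other agents of $L_1$. The table gives $f_iX_i\le0.464$ on $O$.

On the six segments with $X\le2.4$ we have $F_2=a-b(X-1)$, where $(a,b)$ is
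\[
(0.464,\tfrac{161}{300}),\ (0.465,0.54),\ (0.421,0.43),\ (0.381,0.35),\ (0.3075,0.2275),\ (0.1725,0.0925).
\]
Each pair satisfies $a^2\le0.416\,b$ and $(a-0.079)^2\le0.278\,b$. Maximizing the corresponding quadratics shows that for $i\in O$,
\[
(X_i-1)f_i\le0.104,\qquad(X_i-1)f_i\le0.079\,(X_i-0.12).
\]
Let $\pi_i^0=\frac{X_i-1}{X_i-0.12}$. Then $\pi_i^0f_i\le0.079$. Treating $X_i\le1.4$ and $X_i\ge1.4$ separately, we also get
\[
\pi_i^0f_iX_i\le\max\Big(1.4\cdot0.079,\ 0.104\cdot\frac{1.4}{1.28}\Big)<0.114 .
\]
Since $t_i\le1.0083$, the vector $\pi^0$ is feasible for the linear program
\begin{align*}
\text{minimize}\quad&\sum_{i\in O}\big((1-\pi_i)X_i+0.12\,\pi_i\big)\\
\text{subject to}\quad&\sum_{i\in O}t_i\pi_if_i\le0.08\,|O|,\qquad\sum_{i\in O}t_i\pi_if_iX_i\le\omega|O|,\qquad\pi\in[0,1]^O .
\end{align*}
Its objective value is $|O|$. Take an optimal vertex of this program. It has at most two fractional coordinates, and (c) follows.

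It remains to check (b). The bounds above give $\sum_kt_k\beta_k\le\omega(n-h)$ and $\sum_kt_k\pi_kf_k\le0.08(n-h)$. If $f_i<0.013$, then $i\notin O$, and the second sum without $i$ is at most $0.08(n-h-1)=\mu_in$. Finally, on $L_1$ we have $\beta_i\le0.464$ and $t_i\zeta_i\le0.121$, while on $L_2$ we have $t_i\beta_i\le\omega$ and $\zeta_i<1$. This gives $\beta_i\le\frac12$ and $t_i\beta_i\zeta_i\le\omega$ throughout.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the following by induction on $n$. If each of $n$ agents has a distribution over bundles of value at least $5$ that includes each item with probability at most $\frac1n$, then all agents can be given disjoint acceptable bundles. The case $n=1$ is immediate.

Suppose that $n\ge2$ and that some item $e$ is acceptable for some agent. Give it to her, and condition every other agent's distribution on not containing $e$. Each item is now included with probability at most $\frac{1/n}{1-1/n}=\frac1{n-1}$, and the induction hypothesis applies.

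Otherwise the instance is reduced, and we run the procedure of Section~\ref{sec:procedure}. By Lemmas~\ref{lem:cancel} and~\ref{lem:expect}, with positive probability the agents left for Step 5 have sizes $s_j\ge\frac12$ whose sum is less than $n+\frac12$. Then $\sum_{k\ne j}s_k<n$ for each of them, and Lemma~\ref{lem:complete} serves them all. Every other agent keeps an acceptable bundle won in the auction, and these bundles are disjoint from each other and from the items used in Step 5. Unallocated items can be distributed arbitrarily.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} leaves $\frac15\le\rho_{SA}\le\frac12$. The natural question, raised in~\cite{FF26}, is whether $\rho_{SA}=\frac12$. We have neither proved nor refuted this.

The denominator $5$ arises as $2+3$. Two units of value are spent in the bidding lemma. The other three give the steps from $F_5$ to $F_2$, which show that an agent either has small size or has thinly spread bundles of value $2$. With one step fewer we found no parameters for which the argument closes, and even with three steps the inequalities have only a few percent to spare. We expect that the ratio $\frac14$ will need a more efficient local search, or an auction that occupies fewer items. Note that a ratio of $\frac13$ would also improve the bound of $\frac5{16}$ for XOS valuations.

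Our proof is existential, and does not give a polynomial time algorithm. It also uses the equality of entitlements, both in the preprocessing and in the protection lemma.

\end{document}
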